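\documentclass[pra,aps]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Monopolar spectra of trapped boson-fermion mixtures at demixing and collapse: exact laws in the collisionless regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the critical behavior of the monopolar spectrum of a Bose-Einstein condensate and a spin-polarized Fermi gas in a spherical harmonic trap. The collisionless dynamics of both species is treated in the large-particle-number form of the Random-Phase approximation, with no assumption on the shape of the modes. When repulsions open a hole at the center of the Fermi cloud, the spectral gap closes as the inverse logarithm of the distance from the transition and reopens on the other side by the same law. We obtain both the prefactor and the constant under the logarithm. When attractions drive the cloud towards collapse, the number of undamped modes below the particle-hole continuum diverges logarithmically. We obtain this number as a function of frequency up to a bounded remainder. The modes accumulate at a non-zero threshold. For a Fermi cloud immersed in the condensate the threshold is $1.453\,\tilde\omega$, where $\tilde\omega$ is the renormalized fermionic trap frequency, while the continuum stays above $2\tilde\omega$.
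\end{abstract}
\maketitle

\section{Introduction}

A dilute mixture of condensed bosons and degenerate fermions demixes under strong mutual repulsions and collapses under strong attractions \cite{Molmer}. Both phenomena have been observed \cite{Modugno,Lous}, and breathing oscillations and sound have been measured as functions of the boson-fermion coupling \cite{Huang,Patel}. In a uniform mixture the instabilities are announced by a soft mode. In a trap the critical conditions are met only locally, and the dynamical signature is less obvious.

Sum-rule and related estimates have suggested a softening of the lowest monopolar mode near collapse \cite{Miyakawa,Liu}. Collisionless spectra have been computed numerically in the Random-Phase approximation (RPA) \cite{Hernandez,Sogo,CMT} and from coupled Vlasov and Gross-Pitaevskii equations \cite{Maruyama}. Capuzzi, Minguzzi and Tosi \cite{CMT} followed the RPA spectrum towards both transitions. They found a softening followed by hardening across demixing, and mainly blue shifts towards collapse. Numerical difficulties kept these calculations away from the immediate vicinity of collapse, as noted in Ref.~\cite{CMTcoll}.

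More is known in the collisional regime \cite{CMTdemix,CMTcoll}. For an attractive two-component Fermi gas, Combescot and Leyronas \cite{Combescot} showed that the Thomas-Fermi density develops a cusp at collapse and that the hydrodynamic frequencies remain finite. They later obtained a finite-size instability of the cusp from the static response \cite{Leyronas}. We are not aware of an analytical solution for the critical collisionless spectrum of a trapped mixture.

Here we give such a solution in the limit of large particle numbers. Across demixing the minimum seen in Ref.~\cite{CMT} becomes a zero of the gap, with the law given in Eq.~(\ref{gap}). Towards collapse an unbounded number of collective modes descends from the particle-hole continuum, with the counting law given in Eq.~(\ref{count}). These modes arise because fermions return periodically to the cusp, where their response is scale invariant.

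Section~\ref{sec:eq} describes the equilibrium profiles, and Sec.~\ref{sec:rpa} reduces the RPA to a quadratic form in the bosonic density fluctuation. The two laws are derived in Sec.~\ref{sec:spec} and discussed in Sec.~\ref{sec:sum}. The Appendices contain the estimates which complete the proofs.

\section{Equilibrium state: profiles near demixing and collapse}
\label{sec:eq}

We consider a mixture at zero temperature, with masses $m_{B,F}$, trap frequencies $\omega_{B,F}$ and contact couplings $g_{BB}>0$ and $g_{BF}$. Wherever the corresponding density is non-zero, the Thomas-Fermi equations are
\begin{equation}
g_{BB}n_B+g_{BF}n_F+\tfrac12m_B\omega_B^2r^2=\mu_B,\qquad
\tfrac12m_Fv_F^2+g_{BF}n_B+\tfrac12m_F\omega_F^2r^2=\mu_F,
\label{tf}
\end{equation}
with $v_F=\hbar(6\pi^2n_F)^{1/3}/m_F$. We introduce
\begin{equation}
v_c=\frac{2\pi^2\hbar^3g_{BB}}{m_F^2g_{BF}^2},\qquad
\tilde\omega^2=\omega_F^2-\frac{m_Bg_{BF}}{m_Fg_{BB}}\,\omega_B^2,\qquad
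\delta=\frac{2(\mu_F-g_{BF}\mu_B/g_{BB})}{m_Fv_c^2}.
\end{equation}
From now on velocities, frequencies and energies are measured in units of $v_c$, $|\tilde\omega|$ and $m_Fv_c^2$. We write $x=|\tilde\omega|r/v_c$ and $u(x)=v_F/v_c$, and denote the outer radii of the two clouds by $x_B$ and $x_F$.

Inside the condensate, elimination of $n_B$ gives
\begin{equation}
u^2-\tfrac23u^3=\delta-x^2\,{\rm sgn}\,\tilde\omega^2,
\label{profile}
\end{equation}
with $u=0$ where the right-hand side is negative. If the fermions extend beyond the condensate, they have there $u^2=\kappa^2(x_F^2-x^2)$ with $\kappa=\omega_F/|\tilde\omega|$. In the overlap region $u$ equals $g_{BF}^2/g_{BB}$ times the local fermionic density of states. Local stability therefore requires $u<1$, and we always take this branch. Two routes are of interest.

({\it i}) {\it Demixing.} For $\tilde\omega^2<0$ the fermion density increases outwards in the condensate, and a central hole opens as $\delta$ becomes negative. The point $\delta=0$ is the dynamical demixing condition $g_{BF}/g_{BB}=\mu_F/\mu_B$ of Refs.~\cite{CMTdemix,CMT}. We assume that $u_B=u(x_B)$ has a limit in $(0,1)$ at this point.

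({\it ii}) {\it Collapse.} For $g_{BF}<0$ local stability is lost when $\epsilon=1-u(0)$ reaches zero. With $y=1-u$, Eq.~(\ref{profile}) becomes
\begin{equation}
y^2\left(1-\tfrac23y\right)=x^2+\epsilon^2\left(1-\tfrac23\epsilon\right).
\label{cusp}
\end{equation}
In the overlap region we thus have
\begin{equation}
y\ge x,\qquad \frac{du}{dx}=-\frac{x}{uy},\qquad
y=\rho\,[1+O(\rho)],\qquad \rho\equiv\sqrt{x^2+\epsilon^2}.
\label{y}
\end{equation}
At $\epsilon=0$ this is the cusp of Ref.~\cite{Combescot}.

We call the Fermi cloud {\it immersed} if $x_F<x_B$, as happens for sufficiently many bosons. Then $N_F=(2/3\pi)(m_Fv_c^2/\hbar\tilde\omega)^3\int u^3x^2dx$. The derivative of the integral with respect to $\delta=\frac13-\epsilon^2+O(\epsilon^3)$ is $\frac32\int(u/y)x^2dx$, which is finite and positive at $\epsilon=0$. Hence at fixed $N_F$ one has $\epsilon^2\propto1-g_{BF}/g_{BF}^{coll}$ near the critical coupling $g_{BF}^{coll}$.

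On both routes we assume that $x_B$, $\kappa$ and $\omega_B/|\tilde\omega|$ have finite non-zero limits, as is the case when $g_{BF}$ is tuned at fixed particle numbers and confinement. The constants $C$ and the $O$ symbols below are uniform in the distance from the transition. On both routes $g_{BF}n_F$ is non-decreasing with radius inside the condensate. Equation~(\ref{tf}) then gives, for the local Bogoliubov velocity,
\begin{equation}
c^2(x)\equiv\frac{g_{BB}n_B}{m_Bv_c^2}\ge\frac{x_B-x}{C}.
\label{c}
\end{equation}

\section{The Random-Phase approximation for large particle numbers}
\label{sec:rpa}

The semiclassical form of the RPA consists of the linearized Vlasov equation for the fermions and of linearized superfluid hydrodynamics for the condensate. All our results refer to these equations. We solve the Vlasov equation along the unperturbed orbits, as in the theory of nuclear vibrations \cite{Brink}.

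Only orbits at the Fermi energy are involved. With $\eta(x)=xu(x)$, an orbit of angular momentum $L$ covers an interval on which $\eta>L$. If there are several such intervals, each counts as a separate orbit. We let $\tau$ be the time elapsed since the inner turning point, so that
\begin{equation}
d\tau=\frac{x\,dx}{\sqrt{\eta^2-L^2}},\qquad
\int L\,dL\int_0^{\tau_L}d\tau\,\varphi(x)=\int u\,\varphi\,x^2dx
\label{measure}
\end{equation}
for any function $\varphi$. Here $\tau_L$ is the time between the turning points. We write $\tau_0=\int dx/u$ for its limit as $L\to0$, and $\tau_{max}=\sup\tau_L$.

Let $b(x,t)=g_{BF}\delta n_B$, which vanishes for $x>x_B$, and let $\nu$ be the energy displacement of the Fermi surface. The Vlasov equation reads $\partial_t\nu\pm\partial_\tau(\nu+b)=0$ on the outgoing and incoming halves of an orbit. The orbit average of $\nu$ is conserved and is not excited by an external potential. We can therefore write $\nu=-\partial_\tau\xi\pm\partial_t\xi$, with $\xi=0$ at the turning points. With $Q(x)=\int_0^xb\,x'^2dx'$ and $n=(g_{BF}^2/g_{BB})\delta n_F$, the equations of motion are
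\begin{equation}
\partial_t^2\xi=\partial_\tau(\partial_\tau\xi-b),\qquad
\partial_t^2Q=x^2c^2\,\partial_x(b+n),\qquad Q(x_B)=0.
\end{equation}
The fermionic fluctuation is fixed by $\int n\varphi\,x^2dx=-\int L\,dL\int d\tau\,\varphi\,\partial_\tau\xi$. These are the Lagrange equations for the kinetic energy $\frac12{\cal T}[\dot\xi,\dot b]$ and the potential energy $\frac12{\cal W}[\xi,b]$, where
\begin{align}
{\cal T}[\xi,b]&=\int L\,dL\int d\tau\,\xi^2+\int_0^{x_B}\frac{Q^2}{c^2x^2}\,dx,\\
{\cal W}[\xi,b]&=\int L\,dL\int d\tau\left[(\partial_\tau\xi)^2-2b\,\partial_\tau\xi\right]+\|b\|^2,\qquad
\|b\|^2=\int_0^{x_B}b^2x^2dx.
\end{align}
Since the maximum of $u$ in the condensate is less than one, Eq.~(\ref{measure}) and the Schwarz inequality show that ${\cal W}$ is equivalent to the sum of its two diagonal terms. It is thus a closed positive form and defines a self-adjoint problem for $\omega^2$. The particle-hole continuum consists of the frequencies $j\pi/\tau_L$ with $j\ge1$, and starts at $\Omega_{min}=\pi/\tau_{max}$.

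Let ${\cal N}(\omega)$ be the number of modes below $\omega$. By the min-max principle it equals the {\it index} of ${\cal W}-\omega^2{\cal T}$, that is, the largest dimension of a subspace on which this form is negative. For $\omega<\Omega_{min}$ the form is positive in $\xi$ alone, and minimizing over $\xi$ leaves the index unchanged. Reductions of this Birman-Schwinger type are used for the Vlasov equation in stellar dynamics \cite{Hadzic,Kunze}.

If $b_j$ are the coefficients of $b$ in the orthonormal basis proportional to $\cos(j\pi\tau/\tau_L)$, the minimum on one orbit is
\begin{equation}
-\sum_{j\ge1}\frac{b_j^2}{1-(\omega\tau_L/j\pi)^2}
=-\int b^2d\tau+\iint b(\tau)\,G\,b(\tau')\,d\tau\,d\tau',\qquad
G=\frac{\omega\cos(\omega\tau_<)\cos[\omega(\tau_L-\tau_>)]}{\sin(\omega\tau_L)}.
\label{orbit}
\end{equation}
Here $G$ is $\omega^2$ times the Neumann Green's function of $\partial_\tau^2+\omega^2$, and the subscripts $<$ and $>$ select the smaller and the larger of two arguments. Thus ${\cal N}(\omega)$ is the index of
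\begin{equation}
S[b]=\int_0^{x_B}(1-u)b^2x^2dx+\iint xb(x)\,k(x,x')\,x'b(x')\,dx\,dx'-\omega^2\int_0^{x_B}\frac{Q^2}{c^2x^2}\,dx
\label{S}
\end{equation}
under the constraint $Q(x_B)=0$, with
\begin{equation}
k(x,x')=\int_0^{\min(\eta,\eta')}\frac{G\,L\,dL}{\sqrt{(\eta^2-L^2)(\eta'^2-L^2)}}.
\label{k}
\end{equation}
We have used the fact that on both routes the set $\eta>L$ within the condensate is a single interval. For $G=1$ the integral in Eq.~(\ref{k}) equals
\begin{equation}
\ell(\eta,\eta')=\frac12\ln\left|\frac{\eta+\eta'}{\eta-\eta'}\right|.
\end{equation}

\section{Spectra near the transitions}
\label{sec:spec}

\subsection{Opening of the central hole}

We show that on route ({\it i}) the bottom $\omega_{min}$ of the full RPA spectrum obeys, for $\delta\to0$ from either side,
\begin{equation}
\boxed{\;\omega_{min}=\frac{2\pi|\tilde\omega|}{\ln(1/|\delta|)+2\Gamma+o(1)}\;}
\label{gap}
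\end{equation}
in ordinary units. With $\zeta=(1-2u_B/3)^{1/2}$, the constant is
\begin{equation}
\Gamma=\ln\frac{12(1-\zeta)}{1+\zeta}-3(1-\zeta)+\frac1\kappa\arctan\frac1{\kappa\zeta}.
\label{Gamma}
\end{equation}

At $\delta=0$ the Fermi level touches the top of the central barrier, and the radial orbit becomes a separatrix. Appendix~\ref{app:periods} gives
\begin{equation}
\tau_{max}=\tfrac12\ln(1/|\delta|)+\Gamma+o(1),\qquad
\tau_L\le\tfrac12\ln(1+1/L)+C.
\label{taumax}
\end{equation}
Trial states with $b=0$ and $\xi\propto\sin(\pi\tau/\tau_L)$, supported on the slowest orbits, show that $\omega_{min}\le\pi/\tau_{max}$. It remains to exclude a collective mode appreciably below this edge.

Fix $\gamma>0$ and set $\omega=\pi/\bar\tau$, with $\bar\tau=\tau_{max}+\gamma$. The left-hand side of Eq.~(\ref{orbit}) is at least $-m_L\int b^2d\tau$, where $m_L=(1-\tau_L^2/\bar\tau^2)^{-1}\le\bar\tau/\gamma$. We divide the orbits at $L_0=\bar\tau^{-4}$. For $L>L_0$, Eq.~(\ref{taumax}) gives $m_L=1+o(1)$ uniformly. The orbits with $L<L_0$ contribute to the weight $u$ in Eq.~(\ref{measure}) the amount
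\begin{equation}
\frac{\eta-\sqrt{\max(\eta^2-L_0^2,0)}}{x}\le\min\left(u,\frac{L_0}{x}\right)\le C\sqrt{L_0+|\delta|},
\end{equation}
because $u^2\le3(x^2+|\delta|)$ by Eq.~(\ref{profile}).

The Schwarz inequality and $Q(x_B)=0$ give $Q^2\le C\min(x^3,x_B-x)\|b\|^2$. By Eq.~(\ref{c}), the last integral in Eq.~(\ref{S}) is then at most $C\|b\|^2$. Altogether
\begin{equation}
S[b]\ge\left[1-u_B-o(1)-\frac{C\bar\tau}{\gamma}\sqrt{\bar\tau^{-4}+|\delta|}-C\omega^2\right]\|b\|^2,
\end{equation}
which is positive for small $|\delta|$. Hence $\tau_{max}\le\pi/\omega_{min}\le\tau_{max}+\gamma$. Since $\gamma$ is arbitrary, Eq.~(\ref{gap}) follows.

This accounts for the turn from softening to hardening in Ref.~\cite{CMT} and for its location. The gap closes although the mixture stays locally stable everywhere.

\subsection{Approach to collapse}

On route ({\it ii}) we define
\begin{equation}
\lambda(\omega)=-\frac\pi2\,\omega\cot(\omega\tau_0),
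\end{equation}
which increases on $0<\omega<\pi/\tau_0$. It reaches the value $2/\pi$ at a frequency $\omega_*$, given by
\begin{equation}
\omega_*\cot(\omega_*\tau_0)=-\frac4{\pi^2}.
\label{threshold}
\end{equation}
We set $s(\omega)=0$ for $\omega\le\omega_*$. For $\omega>\omega_*$ we let $s(\omega)$ be the positive root of
\begin{equation}
s\coth\frac{\pi s}2=\lambda(\omega).
\label{s}
\end{equation}
Our main result is that, for any fixed $\gamma\in(0,1)$,
\begin{equation}
\boxed{\;{\cal N}(\omega)=\frac{s(\omega)}\pi\ln\frac1\epsilon+O(1)\;}
\label{count}
\end{equation}
as $\epsilon\to0$, uniformly for $0<\omega\le(1-\gamma)\Omega_{min}$. This holds for any mass ratio, whether or not the Fermi cloud is immersed. In particular, the spectrum in this range consists of discrete, undamped modes.

To derive Eq.~(\ref{count}) we change variables according to
\begin{equation}
x=\epsilon\sinh z,\qquad f(z)=xb\sqrt{y\rho},\qquad
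0<z<\Lambda={\rm arcsinh}(x_B/\epsilon).
\end{equation}
Then $dx=\rho\,dz$, the first term in Eq.~(\ref{S}) becomes $\int f^2dz$, and $xb\,dx=\sqrt{\rho/y}\,f\,dz$. Near the center only nearly radial orbits are present, and $k$ approaches $\omega\cot(\omega\tau_0)\,\ell(x,x')$. The kernel $\ell$ satisfies the identity
\begin{equation}
K(z,z')\equiv\frac2\pi\ell(x,x')=\frac1\pi\left[\ln\coth\frac{|z-z'|}2-\ln\coth\frac{z+z'}2\right].
\label{K}
\end{equation}
The expansion $\ln\coth(|z|/2)=2\sum_{j\,{\rm odd}}e^{-j|z|}/j$ shows that on the half-line $K$ is diagonal in the functions $\sin qz$, with eigenvalue
\begin{equation}
M(q)=\frac4\pi\sum_{j=1,3,\dots}\frac1{q^2+j^2}=\frac{\tanh(\pi q/2)}q.
\label{M}
\end{equation}
The rounded cusp is thus exactly solvable, and Eq.~(\ref{s}) is the condition $\lambda M(s)=1$.

All other terms, including the inertia of the condensate, are concentrated near the outer end of the interval. More precisely, Appendix~\ref{app:rem} shows that
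\begin{equation}
S=\langle f,(1-\lambda K+wRw)f\rangle,\qquad w(z)=e^{(z-\Lambda)/4},\qquad {\rm Tr}\,R^2\le C,
\label{reduced}
\end{equation}
with $R$ symmetric. Appendix~\ref{app:index} shows that any such form has index $s\Lambda/\pi+O(1)$. Since $\Lambda=\ln(1/\epsilon)+O(1)$, this proves Eq.~(\ref{count}).

The number $M(0)=\pi/2$ is the sharp constant in Kato's inequality, and $\lambda=2/\pi$ is the critical coupling of the relativistic Coulomb problem \cite{Herbst}. Here the frequency plays the role of that coupling. The logarithmic count is analogous to that of Efimov states \cite{Efimov}, which Sobolev \cite{Sobolev} obtained from a convolution operator in a logarithmic variable.

The law becomes fully explicit for an immersed cloud. At $\epsilon=0$, Eq.~(\ref{cusp}) gives $x=(1-u)\sqrt{(1+2u)/3}$, so that
\begin{equation}
\tau_0=\sqrt3\int_0^1\frac{du}{\sqrt{1+2u}}=3-\sqrt3.
\end{equation}
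Appendix~\ref{app:periods} proves that $\tau_L\le\pi/2$ for all orbits when $\epsilon$ is small. In ordinary units we therefore have
\begin{equation}
\omega_*\to1.453\,\tilde\omega,\qquad \Omega_{min}\ge2\tilde\omega,
\label{numbers}
\end{equation}
and the radial orbits resonate at $\pi\tilde\omega/(3-\sqrt3)=2.478\,\tilde\omega$. There is thus a finite window below the continuum which fills with modes. For example, $s(1.9\,\tilde\omega)=3.32$. Asymptotically, $1.2$ further modes pass below $1.9\,\tilde\omega$ each time $1-g_{BF}/g_{BF}^{coll}$ is reduced tenfold.

Equation~(\ref{count}) also locates the individual frequencies $\omega_1\le\omega_2\le\dots$ in its range of validity, through $s(\omega_n)\ln(1/\epsilon)=\pi n+O(1)$. The number of modes below $\omega_*$ stays bounded. Every mode of fixed, sufficiently high order $n$ tends to $\omega_*$, at a distance $O(\ln^{-2}\epsilon)$. Near threshold Eq.~(\ref{s}) gives $s^2\simeq(6/\pi)\lambda'(\omega_*)(\omega-\omega_*)$, and for the immersed cloud
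\begin{equation}
\omega_n-\omega_*\simeq1.45\,\tilde\omega\,\frac{n^2}{\ln^2(1/\epsilon)}\qquad\left(1\ll n\ll\ln\frac1\epsilon\right).
\end{equation}
At a fixed frequency in the window, the $n$-th mode crosses at a value of $\epsilon$ which lies within constant factors of $e^{-\pi n/s}$.

The non-zero threshold has a simple origin. At low frequency $\lambda$ is negative: the number of fermions at each angular momentum is conserved, and this stiffens the core. The sign reverses at $\omega\tau_0=\pi/2$, because fermions perturbed in the core then return with a phase which softens it. The cusp binds modes once this softening exceeds the Kato threshold.

\section{Summary and concluding remarks}
\label{sec:sum}

We have obtained the critical monopolar spectrum of a trapped boson-fermion mixture at both transitions, within the semiclassical RPA. At the opening of the central hole the gap closes according to Eq.~(\ref{gap}). At collapse the modes are counted by Eq.~(\ref{count}). For an immersed cloud the continuum lies above $2\tilde\omega$ and so hardens with increasing attraction, in agreement with Ref.~\cite{CMT}. Below it, however, an unbounded number of collective modes softens towards $1.453\,\tilde\omega$. This threshold depends on the masses, the couplings and the boson number only through $\tilde\omega$.

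The limit of large particle numbers has been taken before the approach to the transitions, and we have not proved convergence of the quantum RPA to it. In a finite cloud we expect level quantization to cut off the logarithm in Eq.~(\ref{gap}). We also expect gradient terms to round the cusp, as in Ref.~\cite{Leyronas}, so that only the first members of the sequence in Eq.~(\ref{count}) will appear. Our results do not exclude a soft mode within that finite-size region.

For a cloud which is not immersed, Eq.~(\ref{count}) predicts a divergence only if $\omega_*$ lies below the continuum. We have not determined the bounded set of modes below $\omega_*$, nor the oscillator strengths. Higher multipoles and anisotropic traps require a separate treatment.

\appendix

\section{Periods of the orbits}
\label{app:periods}

We write $X=x^2$ and $h=\eta^2=Xu^2$, so that $\tau_L=\frac12\int dX/\sqrt{h-L^2}$.

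\subsection{Demixing}

Inside the condensate $dh/dX=u^2+X/(1-u)\ge2\sqrt h$. The time spent there is thus at most $\frac14\int dh/\sqrt{h(h-L^2)}\le\frac12\ln(1+1/L)+C$. The time spent outside is at most $\pi/2\kappa$. This gives the second relation in Eq.~(\ref{taumax}).

From Eq.~(\ref{profile}) we have
\[
\delta^2+4h=\left(u^2-\tfrac23u^3-X\right)^2+4Xu^2=(u^2+X)^2[1+O(u)].
\]
Hence $dh/dX=(\delta^2+4h)^{1/2}[1+O((\delta^2+4h)^{1/4})]$ near the center. Fix a small radius $x_1$ and let $h_1=h(x_1)$. As $(\delta,L)\to0$, the time spent at $x<x_1$ is
\begin{equation}
\frac12\int_{L^2}^{h_1}\frac{dh}{\sqrt{(\delta^2+4h)(h-L^2)}}+O(h_1^{1/4})
=\ln(2x_1)-\tfrac14\ln(\delta^2+4L^2)+O(x_1)+o(1).
\end{equation}
The error term follows by integrating $(h-L^2)^{-3/4}$.

The remaining time tends to $\int_{x_1}^{x_F}dx/u$, evaluated at $\delta=0$. In the condensate one then has $x=u\zeta(u)$ with $\zeta(u)=(1-2u/3)^{1/2}$, and
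\begin{equation}
\int\frac{dx}u=\ln\frac{1-\zeta(u)}{1+\zeta(u)}+3\zeta(u).
\end{equation}
At the lower limit this equals $\ln(x_1/6)+3+O(x_1)$. The region outside the condensate contributes $\kappa^{-1}\arctan(u_B/\kappa x_B)$. Adding the pieces and letting $x_1\to0$, we find
\begin{equation}
\tau_L=-\tfrac14\ln(\delta^2+4L^2)+\Gamma+o(1)\qquad\text{as }(\delta,L)\to0.
\end{equation}
Since $\tau_L$ is bounded when $L$ stays away from zero, the first relation in Eq.~(\ref{taumax}) follows.

\subsection{Collapse}

Let $x_0$ be a sufficiently small fixed radius. We need three facts, valid uniformly for small $\epsilon$.

(a) {\it For $L\le x_0$ the orbit passing near the center has $\tau_L=\tau_0+O(L)$, and $\tau(x)\le Cx$ for $x\le x_0$.} We write $\tau_L=\int_{\eta>L}(dx/u)\,\eta/\sqrt{\eta^2-L^2}$. The function $\eta$ is small only near the center and near $x_F$. In both places $|u\,d\eta/dx|=|u^2+xu\,du/dx|\ge1/C$. These regions contribute to $|\tau_L-\tau_0|$ at most
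\[
C\left[L+\int_L^\infty\left(\frac{\eta}{\sqrt{\eta^2-L^2}}-1\right)d\eta\right]=2CL,
\]
and the rest contributes $O(L^2)$. The same change of variable gives $\tau(x)\le C\sqrt{\eta^2-L^2}\le Cx$.

(b) {\it All orbits have $\tau_L\ge1/C$.} An orbit which enters $x<x_0$ also reaches $2x_0$, at a speed less than one. For the other orbits we note that $u^2$ is convex in $X$: its slope $-1/y$ increases, and at $x_B$ it jumps up to $-\kappa^2>-1$. Thus $d^2h/dX^2\ge-2/x_0$. Between the turning points $X_\pm$ this gives $h-L^2\le(X-X_-)(X_+-X)/x_0$, so that $\tau_L\ge\pi\sqrt{x_0}/2$.

(c) {\it The profile (\ref{cusp}) gives $\eta$ a single, non-degenerate maximum $\eta_m$.} Indeed, with $e=\epsilon^2(1-2\epsilon/3)$ one finds $dh/dX=(5u^2-u-1)/3+e/y$. This has one simple zero, near $u=(1+\sqrt{21})/10$.

We now prove $\tau_L\le\pi/2$ for an immersed cloud. By Eq.~(\ref{profile}), $h=X(\delta-X)+\frac23J$ with $J=Xu^3$. It suffices to show that $J$ lies above its chord on $[X_-,X_+]$, since then $h-L^2\ge(X-X_-)(X_+-X)$. We have
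\begin{equation}
J'\equiv\frac{dJ}{dX}=2u^3-\frac{u^2}2-\frac u2+\frac{3eu}{2(1-u)},\qquad
\frac{dJ'}{du}=6u^2-u-\frac12+\frac{3e}{2(1-u)^2}.
\end{equation}
The last expression is convex in $u$, negative at $u=0$ and positive for $u\ge2/5$. As $X$ increases, $J$ is therefore first concave and then convex, with an inflection at $u<2/5$.

Let $u_\pm=u(X_\pm)$. If $u_+\ge2/5$, concavity proves the claim. Otherwise we use $X_\pm=L^2/u_\pm^2$ to bound the slope of the chord:
\begin{equation}
-\frac{u_+^2u_-^2}{u_++u_-}\ge-\frac{u_+^2}{1+u_+}\ge-\frac{2u_+}7.
\end{equation}
On the other hand, $J'(X_+)=-u_+[(1+u_+-4u_+^2)/2-O(\epsilon^2)]\le-u_+/3$. So $J$ minus its chord decreases to zero throughout any convex part of the interval, and is non-negative there. It is then non-negative at both ends of the concave part, and hence on all of it.

\section{Bound on the remainder}
\label{app:rem}

We prove Eq.~(\ref{reduced}). Note that $w^4$, $y$ and $\rho$ have bounded ratios throughout the condensate. For $\omega\le(1-\gamma)\Omega_{min}$, fact (b) shows that $\omega$, $\lambda$ and $G$ are bounded, and that $G$ is Lipschitz in $\tau$, $\tau'$ and $\tau_L$. In particular $|k|\le C\ell(\eta,\eta')$. The fermionic part of $wRw$ has the kernel
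\begin{equation}
F(z,z')=\sqrt{\frac{\rho\rho'}{yy'}}\;k(x,x')-\omega\cot(\omega\tau_0)\,\ell(x,x'),
\end{equation}
and we must bound $\iint F^2(\rho\rho')^{-1/2}dz\,dz'$.

Suppose first that $x_>\le x_0$. Fact (a) gives $G=\omega\cot(\omega\tau_0)+O(x_>)$. Let $r=x_</x_>$ and $\tilde r=\eta_</\eta_>$. Since $du/dx$ is bounded here, $0\le\tilde r-r\le Cx_>r(1-r)$, and for small $x_0$ we have $1-\tilde r\ge(1-r)/2$. As $\ell(x,x')={\rm artanh}\,r$, it follows that $|\ell(\eta,\eta')-\ell(x,x')|\le Cx_>\ell(x,x')$. With Eq.~(\ref{y}) and $r\le e^{-|z-z'|}$ we obtain
\begin{equation}
\frac{F^2}{\sqrt{\rho\rho'}}\le C\rho_>\,e^{|z-z'|/2}\,{\rm artanh}^2\!\left(e^{-|z-z'|}\right).
\end{equation}
The integral of this is bounded, because $\int\rho\,dz=x_B$.

Suppose next that $x'\ge x_0$, where $dz'\le C\,dx'$ and $\rho'\ge x_0$. The kernel $k$ vanishes outside the Fermi cloud. Within the overlap region, fact (c) shows that the values $\eta(x')$ are distributed with density at most $C(\eta_m-\eta')^{-1/2}$. The logarithmic singularity of $\ell$ is square integrable against this density, and $\int_0^\infty\ell^2(\eta,\eta')\,d\eta'$ is proportional to $\eta$. Hence
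\begin{equation}
\int_{x_0}^{x_B}\left[k^2(x,x')+\ell^2(x,x')\right]dx'\le Cx.
\end{equation}
This region therefore contributes at most $C\int\rho^{1/2}dz\le C$. The region $x\ge x_0$ follows by symmetry.

In the last term of Eq.~(\ref{S}) we write $Q$ as an integral from the origin for $x<x_B/2$, and as minus the integral from $x$ to $x_B$ otherwise. With this definition we may drop the constraint $Q(x_B)=0$, which changes the index by at most one. As a linear functional of $wf\in L^2(0,\Lambda)$, the quantity $Q(x)$ has squared norm at most $Cx^{3/2}$ in the first range and $C(x_B-x)$ in the second. By Eq.~(\ref{c}) these bounds are integrable against $dx/c^2x^2$. The bosonic part of $R$ is thus semidefinite with bounded trace, which completes the proof.

\section{Index of the reduced form}
\label{app:index}

Fix a small $\alpha>0$. At most $C/\alpha^2$ eigenvalues of $R$ exceed $\alpha$ in modulus. Up to a bounded error, the index of the form (\ref{reduced}) therefore lies between the indices of
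\[
S_\pm=1-\lambda K\pm\alpha w^2 .
\]
Since $K\ge0$, the case $\lambda<2/\pi$ follows from the upper bound at $\lambda=2/\pi$. We may thus assume $\lambda M(s)=1$.

Equation~(\ref{M}) gives
\begin{equation}
1-\lambda M(q)=(q^2-s^2)E(q),\qquad
E(q)=\frac{4\lambda}\pi\sum_{j\,{\rm odd}}\frac1{(q^2+j^2)(s^2+j^2)}.
\end{equation}
For $q\ge0$ the function $E(q)$ decreases, while $(q^2+1)E(q)$ increases. With $E_0=E(s)$ and $E_1=(s^2+1)E_0$, both bounded above and away from zero, we obtain
\begin{equation}
E_1\left[1-\frac{s^2+1}{q^2+1}\right]\le1-\lambda M(q)\le E_0\,(q^2-s^2).
\label{sandwich}
\end{equation}

Two elementary facts are needed. First, if $\psi$ vanishes at both ends of $(0,\Lambda)$, integration by parts gives $\int w^2\psi^2=-4\int w^2\psi\psi'$, and hence
\begin{equation}
\int w^2\psi^2dz\le16\int w^2\psi'^2dz.
\label{hardy}
\end{equation}
Second, for $P=1\pm C\alpha w^2\ge\frac12$, the form
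\begin{equation}
\int_0^\Lambda\left(P\psi'^2-s^2\psi^2\right)dz
\label{sturm}
\end{equation}
on such functions has index $s\Lambda/\pi+O(1)$. This is trivial for $s=0$. For $s>0$, write the solution of $(P\psi')'+s^2\psi=0$ with $\psi(0)=0$ as $\psi=A\sin\theta$, $P\psi'=sA\cos\theta$. Then
\[
\theta'=s\left(\sin^2\theta+P^{-1}\cos^2\theta\right)=s\,[1+O(w^2)],
\]
so that $\theta(\Lambda)=s\Lambda+O(1)$. By Sturm's oscillation theorem the index is $\theta(\Lambda)/\pi+O(1)$.

For the lower bound we restrict $S_+$ to functions vanishing at both ends. By Eqs.~(\ref{sandwich}) and (\ref{hardy}) it is at most $E_0$ times the form (\ref{sturm}) with the upper sign. Its index is therefore at least $s\Lambda/\pi-C$.

For the upper bound, let $H=1-d^2/dz^2$ on the half-line, with a Dirichlet condition at the origin. Let $\chi$ be the projection on $(0,\Lambda)$, and let $a=1-\alpha w^2/E_1\ge\frac12$. Equation~(\ref{sandwich}) gives
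\begin{equation}
S_-\ge E_1\left[a-(s^2+1)\,\chi H^{-1}\chi\right].
\end{equation}
The index of the right-hand side is the number of eigenvalues greater than one of $BB^\dagger$, where $B=\sqrt{s^2+1}\,a^{-1/2}\chi H^{-1/2}$. This is also the number for $B^\dagger B$, which is the index of
\begin{equation}
\int_0^\infty\left(\psi'^2+\psi^2\right)dz-(s^2+1)\int_0^\Lambda\frac{\psi^2}a\,dz,\qquad\psi(0)=0.
\end{equation}
Imposing $\psi(\Lambda)=0$ lowers this index by at most one, and the region $z>\Lambda$ then gives a positive contribution. What remains is at least $\int_0^\Lambda[\psi'^2-(s^2+C\alpha w^2)\psi^2]\,dz$. By Eq.~(\ref{hardy}) this is bounded below by the form (\ref{sturm}) with the lower sign. The index of $S_-$ is thus at most $s\Lambda/\pi+C$, as required.

\end{document}
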